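\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\zero}{\{0\}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\cls}{\overline{span}}

\begin{document}

\title{Kernels of Hilbert Module Maps:\\A Dichotomy}
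\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the $C^*$-algebras over which the kernel of every bounded right linear map between Hilbert modules equals its double orthogonal complement. For an algebra with a faithful state there are only two possibilities. Either it is order dense in a von Neumann algebra and all kernels have this property, or its standard module carries a nonzero functional whose kernel has zero complement.
\end{abstract}

\section{Introduction}

Let $E$ be a Hilbert module over a $C^*$-algebra $\cB$. Following Manuilov, we call a submodule $F\subset E$ \emph{thick} if its orthogonal complement $F^\perp$ is $\zero$. So, a right ideal $J\subset\cB$ is thick if and only if $dJ=\zero$ implies $d=0$ for $d\in\cB$. Kaad and Skeide \cite[Theorem 1.1]{KaSk23} discovered that for $\cB=C[0,1]$ there is a nonzero bounded right linear map $\Phi\colon\cB^\N\to\cB$ with thick kernel. (By $\cB^S$ we denote the standard Hilbert module over the set $S$.) For $\cB=\C$ there is no such map. This leaves us with a question about the coefficients:
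\begin{itemize}
\item[]
For which $\cB$ does $\ker a=(\ker a)^{\perp\perp}$ hold for all bounded right linear maps $a$ between Hilbert $\cB$-modules?
\end{itemize}

Several cases have been treated. Manuilov \cite{Man24a} carried the counterexample over to the Dixmier algebra, which is commutative and monotone complete. He also obtained positive results, under additional hypotheses on the modules, for commutative $W^*$-algebras and for algebras with an essential ideal of compact operators. Frank \cite[Theorem 3.8]{Fra24} states, in conflict with that example, that there is no counterexample over any monotone complete $C^*$-algebra, and in particular none over a $W^*$-algebra. Frank and Ivanescu \cite{FrIv26} analyse the construction of \cite{KaSk23}, obtain families of further examples, and ask under which conditions such maps exist.

In this note we answer the displayed question for all $C^*$-algebras. By a \emph{bounded series} in $\cB$ we mean a family $c=(c_s)_{s\in S}$ of positive elements whose partial sums $c_T:=\sum_{s\in T}c_s$ ($T\subset S$ finite) are bounded in norm. We put
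\[
J_c~:=~\Bigl\{b\in\cB\colon\sum_{s\in S}b^*c_sb\text{ converges in norm}\Bigr\},
\]
and we say $\cB$ has the \emph{Egorov property} if the right ideal $J_c$ is thick for every bounded series $c$.

\begin{thm}\label{crit}
For every $C^*$-algebra $\cB$ the following are equivalent:
\begin{enumerate}
\item[(1)] $\ker a=(\ker a)^{\perp\perp}$ for every bounded right linear map $a$ between Hilbert $\cB$-modules.
\item[(2)] For no set $S$ is there a nonzero bounded right linear map $\cB^S\to\cB$ with thick kernel.
\item[(3)] $\cB$ has the Egorov property.
\end{enumerate}
\end{thm}

Our main result turns this criterion into a structure theorem as soon as $\cB$ has a faithful state. This includes all $C^*$-algebras of operators on a separable Hilbert space. We say a $C^*$-subalgebra $\cB$ of a von Neumann algebra $\cM$ is \emph{order dense} if for every nonzero projection $e\in\cM$ there is a nonzero $b\in\cB$ with $eb=b$.

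\begin{thm}\label{mthm}
Let $\cB$ be a $C^*$-algebra with a faithful state. Then exactly one of the following holds:
\begin{enumerate}
\item[(A)] $\cB$ is isomorphic to an order dense subalgebra of a von Neumann algebra. In this case, $\ker a=(\ker a)^{\perp\perp}$ for every bounded right linear map $a$ between Hilbert $\cB$-modules.
\item[(B)] There is a bounded right linear map $\Phi\colon\cB^\N\to\cB$ such that
\[
\Phi~\ne~0\text{~~~~~~and~~~~~~}(\ker\Phi)^\perp~=~\zero.
\]
\end{enumerate}
\end{thm}

For the usual classes of algebras the answer becomes explicit.

\begin{cor}\label{cases}
The conditions of Theorem \ref{crit} hold
\begin{enumerate}
\item[(a)] for a separable $C^*$-algebra if and only if it has an essential ideal isomorphic to a $c_0$-direct sum $\bigoplus_i\sK(H_i)$ of algebras of compact operators;
\item[(b)] for $C_0(X)$, with $X$ any locally compact Hausdorff space, if and only if every meagre subset of $X$ is nowhere dense;
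\item[(c)] for an $AW^*$-algebra with a faithful state if and only if it is a $W^*$-algebra;
\item[(d)] for every $W^*$-algebra, and for the corona of every $\sigma$-unital $C^*$-algebra.
\end{enumerate}
\end{cor}

By (a), we are in case (B) for every infinite-dimensional simple separable unital $C^*$-algebra. Over these algebras, and over $C[0,1]$, we even find idempotents on $\cB^\N$, arbitrarily close to an orthogonal projection, whose kernel and range are both thick (Proposition \ref{idem}).

By (c), we are in case (B) for every monotone complete $C^*$-algebra that has a faithful state and is not a $W^*$-algebra. (See Sait\^o and Wright \cite{SaWr15} for many such algebras, including factors.) So, \cite[Theorem 3.8]{Fra24} is false as stated, while by (d) its $W^*$-case is true.\footnote{The argument in \cite{Fra24} treats both classes at once. In the proof of Proposition 3.7 there (arXiv version), the projection from the dual of the module onto the dual of the submodule is taken to act on the module itself, which it need not do. We use no result from \cite{Fra24}.}

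The following example shows what the Egorov property detects, and explains its name. Its first half is \cite[Lemma 11]{Man24a}, which builds on \cite{KaSk23}.

\begin{ex}
Let $(q_n)_{n\in\N}$ be dense in $(0,1)$, and let $c_{n,m}$ be $2^{-n}$ times the indicator function of $(q_n-\frac1m,q_n-\frac1{m+1})\cap[0,1]$. This is a bounded series of Borel functions on $[0,1]$. Let us first calculate modulo meagre sets, that is, in the Dixmier algebra. If $b\ne0$, then $|b|$ is bounded away from $0$ on some open interval, up to a meagre set. For $q_n$ in that interval, $\norm{b^*c_{n,m}b}$ does not tend to $0$ as $m\to\infty$. So $J_c=\zero$. Now let us calculate modulo null sets, that is, in $L^\infty[0,1]$. By Egorov's theorem, the series converges uniformly on sets of measure arbitrarily close to $1$. So $J_c$ is thick.
\end{ex}

The ideals $J_c$ are instances of the ideals that Manuilov \cite[Section 3]{Man24a} attaches to functionals. For modules whose dual is again a Hilbert module, he showed that thick ideals lead to positive results and that a zero ideal leads to a counterexample; see also \cite[Sections 4 and 5]{Man24b}. For Theorem \ref{crit} we have to cover the ideals between these two extremes, and to reach arbitrary modules from standard ones. The main work for Theorem \ref{mthm} is to construct a von Neumann algebra from the absence of counterexamples. In the last section we apply it to representations of hereditary subalgebras.

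\section{The criterion}

Let $c$ be a bounded series. By Cauchy's criterion, $b\in J_c$ if and only if for every $\ve>0$ there is a finite set $T_0$ such that $\norm{c_T^{1/2}b}\le\ve$ for all finite $T$ disjoint from $T_0$. Hence, $J_c$ is a closed right ideal. We record two rules.
\begin{enumerate}
\item[(R1)] For bounded series $c^1,c^2,\ldots$ there is a bounded series $c$ with $J_c\subset\bigcap_nJ_{c^n}$. Indeed, rescale $c^n$ so that its partial sums are bounded by $2^{-n}$, and take the disjoint union of these families.
\item[(R2)] For $d\in\cB$, the bounded series $d^*cd:=(d^*c_sd)_{s\in S}$ satisfies $J_{d^*cd}=\{b\in\cB\colon db\in J_c\}$.
\end{enumerate}
Note, too, that if $J$ is a thick right ideal and an element $x$ of a Hilbert module satisfies $xJ=\zero$, then $\AB{x,x}J=\zero$, so $x=0$.

Put $M:=\sup_T\norm{c_T}$. By the Cauchy--Schwarz inequality,
\[
\Psi_c\colon(b_s)_{s\in S}~\longmapsto~\sum_{s\in S}c_s^{1/2}b_s
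\]
defines a right linear map $\cB^S\to\cB$ with $\Psi_c(x)^*\Psi_c(x)\le M\AB{x,x}$. For $b\in\cB$ and $z\in\cB^S$ we have
\begin{equation}\tag{$*$}
b^*\Psi_c(x)+\AB{z,x}=0\text{~~for all $x\in\cB^S$}\quad\Longrightarrow\quad b\in J_c.
\end{equation}
Indeed, testing with those $x$ that have only one nonzero entry, we get $z_s=-c_s^{1/2}b$, and $\sum_sz_s^*z_s$ converges.

The next lemma is a substitute for the projection theorem. It needs no countability hypothesis on the modules.

\begin{lem}\label{proj}
Suppose $\cB$ has the Egorov property. Let $F$ be a closed submodule of a Hilbert $\cB$-module $E$. Then for every $x\in E$ there is a bounded series $c$ such that $xJ_c\subset F+F^\perp$.
\end{lem}

\begin{proof}
Choose a maximal family $(x_i)_{i\in I}$ of nonzero, pairwise orthogonal elements of $F$, and let $G\subset F$ be the closed submodule it generates. By maximality, $F\cap G^\perp=\zero$. Put $g_0:=0$ and $g_n(t):=(t+\frac1n)^{-1}$. Using functional calculus in the unitalization, define
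\[
y_{i,n}~:=~x_i\,\bigl((g_n-g_{n-1})(\AB{x_i,x_i})\bigr)^{1/2}~\in~G,\qquad(i,n)\in S:=I\times\N.
\]
For finite $T\subset S$ let $u_T:=\sum_{s\in T}y_sy_s^*$, where $yz^*$ denotes the operator $y\AB{z,\bullet}$ on $E$. The operators
\[
u_{i,n}~:=~\sum_{k=1}^ny_{i,k}y_{i,k}^*~=~x_i\,g_n(\AB{x_i,x_i})\,x_i^*
\]
are positive contractions, and $u_{i,n}u_{j,m}=0$ for $i\ne j$. Hence $0\le u_T\le\U$. If $T$ contains $\{i\}\times\{1,\ldots,n\}$, then
\[
\norm{x_i-u_Tx_i}^2~\le~\norm{\AB{x_i,(\U-u_{i,n})x_i}}~\le~\tfrac1n.
\]
It follows that $\lim_Tu_Tz=z$ for every $z\in G$.

For $x\in E$, let $c(x)$ be the family $(\AB{x,y_s}\AB{y_s,x})_{s\in S}$. Its partial sums are $\AB{x,u_Tx}\le\AB{x,x}$, so it is a bounded series. Let $b\in J_{c(x)}$. Since $\norm{u_Txb}^2\le\norm{b^*\AB{x,u_Tx}b}$ for all $T$, the series $\sum_sy_s\AB{y_s,xb}$ converges to some $w\in G$. For $z\in G$ we get $\AB{z,w}=\lim_T\AB{u_Tz,xb}=\AB{z,xb}$, that is, $xb-w\in G^\perp$. Therefore,
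\[
xJ_{c(x)}~\subset~G+G^\perp.
\]

It remains to show $G^\perp\subset F^\perp$. If $x\in F$, then $xb-w\in F\cap G^\perp=\zero$, so that $xJ_{c(x)}\subset G$. For $z\in G^\perp$ this gives $\AB{z,x}J_{c(x)}=\zero$. Since $J_{c(x)}$ is thick, $\AB{z,x}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
(1)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(3). Suppose $c=(c_s)_{s\in S}$ is a bounded series and $dJ_c=\zero$ for some $d\ne0$. We modify the graph construction of \cite{KaSk23} by the factor $d$. On the standard module $\cB\oplus\cB^S$ define
\[
\Phi(b,x)~:=~d\bigl(b-\Psi_c(x)\bigr).
\]
Then $\Phi(d^*,0)\ne0$. The kernel of $\Phi$ contains all $(\Psi_c(x),x)$ with $x\in\cB^S$, and all $(j,0)$ with $j\in J_c$. Let $(b,z)\in(\ker\Phi)^\perp$. Orthogonality to the elements of the first kind gives $b\in J_c$, by $(*)$. Orthogonality to $(b,0)$ then gives $b=0$. Now $\AB{z,x}=0$ for all $x$, so $z=0$. Hence, $\ker\Phi$ is thick.

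(3)$\Rightarrow$(1). Let $F:=\ker a$ and $x\in F^{\perp\perp}$, and choose $c$ as in Lemma \ref{proj}. Then
\[
xJ_c~\subset~F^{\perp\perp}\cap(F+F^\perp)~=~F.
\]
So $a(x)J_c=\zero$, whence $a(x)=0$.
\end{proof}

\begin{cor}\label{cap}
If $\cB$ has the Egorov property, then the intersection of countably many thick closed submodules $F_n$ of a Hilbert $\cB$-module $E$ is thick.
\end{cor}

\begin{proof}
Let $x$ be orthogonal to $\bigcap_nF_n$. By Lemma \ref{proj} and (R1), there is $c$ with $xJ_c\subset\bigcap_nF_n$. So $\AB{x,x}J_c=\zero$, and $x=0$.
\end{proof}

\section{The dichotomy}

Both halves of Theorem \ref{mthm} use the same resolvents. They are familiar from the proof of Kadison's characterization of von Neumann algebras by monotone closure; see \cite{Kad56} and \cite[Section 2.4]{Ped79}.

\begin{lem}\label{res}
Let $t_1,t_2,\ldots$ be bounded positive operators on a Hilbert space $H$, and let $\xi\in H$ satisfy $\AB{\xi,t_k\xi}\le4^{-k}$ for all $k$. Then the operators
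\[
r_n~:=~\Bigl(\U+\sum_{k=1}^n2^kt_k\Bigr)^{-1}\qquad(n\ge0)
\]
decrease strongly to a positive contraction $r$ such that $\xi\in\overline{rH}$ and $\norm{t_k^{1/2}r^{1/2}}^2\le2^{-k}$ for all $k$.
\end{lem}

\begin{proof}
Inversion reverses the order. So the $r_n$ decrease, and $r\le(\U+2^kt_k)^{-1}$, which gives $t_k^{1/2}rt_k^{1/2}\le2^{-k}\U$. For $\eta\in H$ we have
\[
|\AB{\xi,\eta}|^2~\le~\AB{\xi,r_n^{-1}\xi}\AB{\eta,r_n\eta}~\le~(\norm{\xi}^2+1)\AB{\eta,r_n\eta}.
\]
Letting $n\to\infty$, we see that $\xi$ is orthogonal to $\ker r$.
\end{proof}

The first half needs no state. For $\cB=\cM$ it is a form of the noncommutative Egorov theorem; compare Sait\^o \cite{Sai67}.

\begin{prop}\label{suff}
An order dense $C^*$-subalgebra $\cB$ of a von Neumann algebra $\cM\subset\sB(H)$ has the Egorov property.
\end{prop}

\begin{proof}
Let $c$ be a bounded series in $\cB$, let $d\in\cB$ satisfy $dJ_c=\zero$, and let $\xi\in H$. We show $d\xi=0$. Put $h:=\sup_Tc_T\in\cM$, and choose finite sets $T_k$ such that $t_k:=h-c_{T_k}$ satisfies $\AB{\xi,t_k\xi}\le4^{-k}$. Let $r\in\cM$ be as in Lemma \ref{res}. Fix $\delta\in(0,1)$, and let $e\le\delta^{-1}r$ be the spectral projection of $r$ for $[\delta,1]$.

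Suppose $b\in\cB$ satisfies $eb=b$. If $T$ is disjoint from $T_k$, then $c_T\le t_k$, so
\[
\norm{b^*c_Tb}~\le~\norm{t_k^{1/2}e}^2\norm{b}^2~\le~2^{-k}\delta^{-1}\norm{b}^2.
\]
Hence $b\in J_c$ and $db=0$. Let $e'\le e$ be the supremum in $\cM$ of the range projections of all such $b$, so that $de'=0$. If $b\in\cB$ satisfies $(e-e')b=b$, then $eb=b$, hence $b=e'b=0$. By order density, $e'=e$. So $de=0$ for every $\delta$, and $d$ vanishes on $\overline{rH}\ni\xi$.
\end{proof}

In the second half, the first step is modelled on the way one extracts a measure from a strictly positive finitely additive measure on a weakly distributive Boolean algebra; see Kelley \cite{Kel59}. The last step adapts Kadison's method of separating two vectors at a time, with right ideals taking the place of monotone limits.

\begin{prop}\label{nec}
Suppose $\cB$ has the Egorov property and a faithful state $\vp$. Then $\cB$ has a faithful nondegenerate representation on a Hilbert space $H$ with the following properties:
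\begin{enumerate}
\item[(i)] $\cls JH=H$ for every thick closed right ideal $J$ of $\cB$.
\item[(ii)] Every projection in $\cB''$ is the projection onto $\cls JH$ for some closed right ideal $J$ of $\cB$.
\end{enumerate}
In particular, $\cB$ is order dense in $\cB''$.
\end{prop}

\begin{proof}
\emph{Step 1: The representation.} Let $K$ be the GNS space of $\vp$, with cyclic vector $\omega$, and let $q_c$ be the projection onto $\cls J_cK$. Put
\[
H~:=~\bigcap_cq_cK,
\]
where $c$ runs over all bounded series. By (R2), every $d\in\cB$ maps $q_{d^*cd}K$ into $q_cK$. So $H$ is invariant under $\cB$, and the projection onto $H$ commutes with $\cB$. Applying this projection to the inclusion $H\subset\cls J_cK$, we get
\begin{equation}\tag{$**$}
\cls J_cH~=~H\text{~~~for every bounded series $c$.}
\end{equation}
In particular, $\cB$ acts nondegenerately on $H$.

We show that it acts faithfully. By (R1), the infimum of the numbers $\norm{q_c\omega}$ is attained, say at $c^0$. Put $\omega_0:=q_{c^0}\omega$. Given $c$, choose $c'$ with $J_{c'}\subset J_c\cap J_{c^0}$. Then $q_{c'}\le q_{c^0}$ and $\norm{q_{c'}\omega}\ge\norm{q_{c^0}\omega}$, so that $\omega_0=q_{c'}\omega\in q_cK$. Hence $\omega_0\in H$.

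Now suppose $d\in\cB$ vanishes on $H$. Then so does $d^*$. For $b\in J_{d^*c^0d}$, the element $j:=db$ is in $J_{c^0}$. Since $\omega-\omega_0$ is orthogonal to $jK$, we find
\[
j^*\omega~=~j^*\omega_0~=~b^*d^*\omega_0~=~0.
\]
So $\vp(jj^*)=0$, that is, $j=0$. Thus $dJ_{d^*c^0d}=\zero$, and the Egorov property gives $d=0$.

\emph{Step 2: A lattice of projections.} From now on $\cB\subset\sB(H)$. For a closed right ideal $J$, let $p_J$ be the projection onto $\cls JH$. This subspace is invariant under $\cB'$, so $p_J\in\cB''$. Let $\cP$ be the set of all $p_J$.

Clearly, $p_Jp_{J^\perp}=0$. For $x\in\cB$, Lemma \ref{proj} provides $c$ with $xJ_c\subset J+J^\perp$. By $(**)$, we get $xH\subset\cls(J+J^\perp)H$. Since $\cB$ acts nondegenerately,
\[
p_J+p_{J^\perp}~=~\U.
\]
This proves (i), and it shows that $\cP$ is closed under $p\mapsto\U-p$. The closed linear span of any family of right ideals is a right ideal, so $\cP$ is closed under arbitrary suprema. Consequently, it is also closed under arbitrary infima.

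\emph{Step 3: The lattice contains all projections.} Let $e\in\cB''$ be a projection, and let $\xi\in eH$ and $\eta\in(\U-e)H$. By Kaplansky's density theorem, applied to $\U-e$, there are positive contractions $t_k\in\cB$ with $\AB{\xi,t_k\xi}\le4^{-k}$ and $t_k\eta\to\eta$. Let $r_n$ and $r$ be as in Lemma \ref{res}. Since $\norm{r^{1/2}t_k}\le2^{-k/2}$, we have $r^{1/2}\eta=\lim_kr^{1/2}t_k\eta=0$. So, the projection $p_{\xi,\eta}$ onto $\overline{rH}$ satisfies
\[
p_{\xi,\eta}\xi~=~\xi\text{~~~~~~and~~~~~~}p_{\xi,\eta}\eta~=~0.
\]

We claim that $p_{\xi,\eta}\in\cP$. Since $r_n\in\U+\cB$, the elements $c_n:=r_{n-1}-r_n$ form a bounded series $c$ in $\cB$. For $b\in J_c$, the estimate
\[
\norm{(r_m-r_n)b}^2~\le~\norm{b^*(r_m-r_n)b}\qquad(m\le n)
\]
shows that $r_nb$ converges in norm. So $rb\in\cB$, and $J:=\overline{rJ_c}$ is a closed right ideal of $\cB$. By $(**)$, we have $\cls JH=\overline{rH}$, which proves the claim.

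By Step 2, the infimum $p_\xi$ of the $p_{\xi,\eta}$ over all $\eta\in(\U-e)H$ is in $\cP$. It satisfies $p_\xi\xi=\xi$ and $p_\xi\le e$. Therefore, $e=\sup_{\xi\in eH}p_\xi$ is in $\cP$. This is (ii). Finally, if $e=p_J$ is nonzero, then so is $J$, and $eb=b$ for all $b\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
If $\cB$ is order dense in a von Neumann algebra, then by Proposition \ref{suff} and Theorem \ref{crit} every kernel equals its double complement. This excludes (B). Otherwise, by Proposition \ref{nec} there is a bounded series $(c_s)_{s\in S}$ for which $J_c$ is not thick. For a faithful state $\vp$ we have $\sum_s\vp(c_s)<\infty$, so only countably many $c_s$ are nonzero. We may, therefore, take $S=\N$. The map $\Phi$ on $\cB\oplus\cB^\N\cong\cB^\N$ from the proof of Theorem \ref{crit} gives (B).
\end{proof}

\section{The special cases}

We prove the four parts of Corollary \ref{cases} in turn.

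\begin{proof}[Proof of (a)]
If $\bigoplus_i\sK(H_i)$ is an essential ideal of $\cB$, then $\cB$ lies between this ideal and its multiplier algebra $\prod_i\sB(H_i)$. It is order dense in the latter, and Proposition \ref{suff} applies. (Compare \cite[Theorem 10]{Man24a}.)

For the converse, call a projection $p\in\cB$ \emph{minimal} if $p\cB p=\C p\ne\zero$. The closed ideal generated by such a $p$ is the algebra of compact operators on the Hilbert space $\cB p$. So, the closed ideal $I$ generated by all minimal projections has the form $\bigoplus_i\sK(H_i)$. Suppose that $\cB$ is separable and that the ideal $N:=I^\perp$ is nonzero. We show that $\cB$ does not have the Egorov property.

Choose a dense sequence $(d_n)$ in the unit sphere of $N$ and pure states $\vp_n$ of $\cB$ with $\vp_n(d_nd_n^*)=1$. Define the closed right ideals
\[
L_n~:=~\{b\in\cB\colon\vp_n(bb^*)=0\}\text{~~~~~~and~~~~~~}L~:=~\bigcap_nL_n.
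\]
Since $d_n$ has distance $1$ from $L_n$, we have $L\cap N=\zero$. For $j\in L$ and $d\in N$, the element $jj^*d^*$ is in $L\cap N$, so $dj=0$. Hence, $L$ is not thick.

By Corollary \ref{cap}, it suffices to show that each $L_n$ is thick. As $\vp_n$ is pure, its support $p$ is a minimal projection in $\cB^{**}$, and the weak$^*$ closure of $L_n$ is $(\U-p)\cB^{**}$; see \cite[Section 3.13]{Ped79}. If $0\ne b\in L_n^\perp$, then $b=pb$, so $bb^*$ is a nonzero multiple of $p$. Thus $p$ is a minimal projection in $\cB$, and $p\in I$. But then $1=\vp_n(d_nd_n^*)=\vp_n(pd_nd_n^*)=0$.
\end{proof}

When there are no minimal projections at all, the same ideals give much more.

\begin{prop}\label{idem}
Let $\cB\ne\zero$ be a separable $C^*$-algebra without minimal projections, and let $\ve>0$. Then there is a bounded right linear idempotent $Q$ on $\cB^\N$, at distance less than $\ve$ from an orthogonal projection, whose kernel and range are both thick and both boundedly isomorphic to $\cB^\N$.
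\end{prop}

\begin{proof}
In the preceding proof we now have $N=\cB$, so the $L_n$ are thick and $L=\zero$. Fix $n$. Choose positive contractions $0=u_0\le u_1\le\ldots$ in $L_n$ that form a left approximate unit for $L_n$, and put $c^n:=(u_m-u_{m-1})_{m\in\N}$. If $b\in J_{c^n}$, then, as in Lemma \ref{proj}, the sequence $u_mb$ converges to some $w\in L_n$, and $b-w\in L_n^\perp=\zero$. So $J_{c^n}\subset L_n$. Now (R1) gives a bounded series $c$, indexed by $\N$, with $J_c=\zero$. Rescale it so that its partial sums are bounded by $\delta^2$, where $0<\delta<1$.

Identify $G:=\cB^\N$ with $(\cB^\N)^\N$, and define $\Theta\colon G\to G$ by $\Theta((x_j)_j):=(\Psi_c(x_j))_j$. Then $\AB{\Theta x,\Theta x}\le\delta^2\AB{x,x}$. If $\AB{y,\Theta x}+\AB{z,x}=0$ for all $x$, then by $(*)$ every entry of $y$ is in $J_c$, so $y=0$ and $z=0$. In other words, the submodules
\[
\{(x,\Theta x)\colon x\in G\}\text{~~~~~~and~~~~~~}\{(\Theta y,y)\colon y\in G\}
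\]
of $G\oplus G\cong\cB^\N$ are thick. The map $W(x,y):=(x+\Theta y,\Theta x+y)$ satisfies $\norm{W-\U}\le\delta$, so it is invertible. If $P$ is the projection onto the first summand, then the two submodules are the range and the kernel of $Q:=WPW^{-1}$. For small $\delta$ we have $\norm{Q-P}<\ve$.
\end{proof}

\begin{proof}[Proof of (b)]
For a closed set $Y\subset X$, the ideal $C_0(X\setminus Y)$ is thick if and only if $Y$ is nowhere dense. For closed sets $Y_n$ we have $\bigcap_nC_0(X\setminus Y_n)=C_0(X\setminus\overline{\bigcup_nY_n})$. So, by Corollary \ref{cap}, the Egorov property forces meagre sets to be nowhere dense.

The converse is close to the proof of \cite[Theorem 9]{Man24a}. The pointwise sum $h$ of a bounded series $c$ is bounded and lower semicontinuous. Each of its points of discontinuity lies on the boundary of one of the open sets $\{h>q\}$, $q\in\mathbb{Q}$, so these points form a meagre set. If meagre sets are nowhere dense, then $h$ is continuous on a dense open set $U$. By Dini's theorem, $c_T\to h$ uniformly on compact subsets of $U$. So $J_c$ contains all functions with compact support in $U$, and is thick.
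\end{proof}

\begin{proof}[Proof of (c)]
By Theorem \ref{mthm}, it suffices to show that an $AW^*$-algebra $\cB$ that is order dense in a von Neumann algebra $\cM$ equals $\cM$. Recall that the projections of $\cB$ form a complete lattice, and that every nonzero closed right ideal of $\cB$ contains a nonzero projection. By the latter, every nonzero projection of $\cM$ dominates a nonzero projection of $\cB$. So, each projection $e\in\cM$ is the supremum in $\cM$ of the set of projections of $\cB$ below $e$. The supremum $p$ of this set in $\cB$, therefore, satisfies $p\ge e$. If $p\ne e$, choose a nonzero projection $q\le p-e$ in $\cB$. Then $p-q$ is a smaller upper bound in $\cB$, which is absurd. So $\cB$ contains all projections of $\cM$, and $\cB=\cM$.
\end{proof}

\begin{proof}[Proof of (d)]
For $W^*$-algebras this is Proposition \ref{suff}. Let $\cB$ be the corona of a $\sigma$-unital $C^*$-algebra. By Farah and Hart \cite[Theorem 1.4]{FaHa13}, $\cB$ is countably degree-$1$ saturated. That is, countably many conditions that prescribe the norms of $*$-polynomials of degree $1$ with coefficients in $\cB$ can be satisfied in the unit ball, provided each finite subset of them can be satisfied there approximately. We need one consequence. If $e_n\in\cB$ are positive elements of norm $1$ with $e_ne_{n+1}=e_{n+1}$, then there is $b\in\cB$ with $\norm{b}=1$ and $e_nb=b$ for all $n$. (The conditions with $n\le m$ are satisfied by $e_{m+1}$.)

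Let $c$ be a bounded series, rescaled so that $c_T\le\U$. We claim that for each nonzero closed right ideal $L$ and each $\ve>0$ there are a nonzero closed right ideal $R\subset L$ and a finite set $T_0$ such that
\[
w^*c_Tw~\le~\ve\,w^*w\text{~~~for all $w\in R$ and all $T$ disjoint from $T_0$.}
\]
Let $\mu$ be the supremum of $\norm{x^*c_Tx}$ over all $T$ and all $x$ in the unit ball of $L$. If $\mu=0$, take $R=L$. Otherwise, put $\lambda:=\mu/(1+\ve)$, and choose $x$ in the unit ball of $L$ and $T_0$ such that $v:=x^*c_{T_0}x$ has norm greater than $\lambda$. Let $f:=(v-\lambda\U)_+\ne0$. For $g\in f\cB$ and $w:=xg$ we have $\lambda g^*g\le g^*vg\le w^*w$. For $T$ disjoint from $T_0$, it follows that
\[
w^*c_Tw~=~g^*(x^*c_{T\cup T_0}x-v)g~\le~(\mu-\lambda)g^*g~\le~\ve\,w^*w.
\]
So $R:=\overline{xf\cB}$ is nonzero and proves the claim.

Now let $0\ne d\in\cB$ and $L_0:=\overline{d^*\cB}$. Given $L_{n-1}$, apply the claim with $\ve=\frac1n$ to get $R_n\subset L_{n-1}$ and $T_n$. Choose a positive $h_n\in R_n$ of norm $1$, and put
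\[
e_n~:=~\min(2h_n,\U)~\in~R_n\text{~~~~~~and~~~~~~}L_n~:=~\overline{(2h_n-\U)_+\cB}~\subset~R_n.
\]
Then $e_n$ acts as the identity on $L_n\ni e_{n+1}$. The element $b$ provided by saturation lies in every $R_n$, so $\norm{b^*c_Tb}\le\frac1n$ for $T$ disjoint from $T_n$. Hence $b\in J_c$. Since $0\ne b\in\overline{d^*\cB}$, we have $db\ne0$. So $J_c$ is thick.
\end{proof}

Part (d) shows that the faithful state in Theorem \ref{mthm} cannot be omitted. The Calkin algebra does not satisfy (B). Nor is it order dense in a von Neumann algebra $\cM$. Otherwise, for the support $e$ of a normal state of $\cM$, its intersection with $e\cM e$ would be a nonzero hereditary subalgebra with a faithful state. But every nonzero hereditary subalgebra of the Calkin algebra contains uncountably many pairwise orthogonal nonzero projections.

\section{An application}

Call a hereditary $C^*$-subalgebra $\cD$ of a $C^*$-algebra $\cA$ \emph{separating} if $k\cD=\zero$ implies $k=0$ for $k\in\cA$. Kaad and Skeide \cite[Theorem 3.1]{KaSk23} found a separating hereditary subalgebra of $C[0,1]\otimes\sK(\ell^2)$ that is degenerate in every faithful representation. We can now say exactly which algebras with a faithful state may take the place of $C[0,1]$.

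\begin{thm}
Let $\cB$ be a $C^*$-algebra with a faithful state, and let $\cA:=\cB\otimes\sK(\ell^2)$. In case (A) of Theorem \ref{mthm}, there is one faithful representation of $\cA$ in which all separating hereditary subalgebras act nondegenerately. In case (B), there is one separating hereditary subalgebra that acts degenerately in all faithful representations of $\cA$.
\end{thm}

\begin{proof}
Assume (A). We check that $\cA$ satisfies (1) of Theorem \ref{crit}. Let $a\colon E\to E'$ be a bounded right linear map between Hilbert $\cA$-modules, with kernel $F$, and let $p$ be the multiplier $\U\otimes e_{11}$ of $\cA$. Then $a$ restricts to a map $Ep\to E'p$ between Hilbert modules over $p\cA p\cong\cB$. Its kernel $Fp$, therefore, equals its double complement in $Ep$. If $z\in Ep$ is orthogonal to $Fp$, then $\AB{z,F}\cA p=\zero$, so $z\in F^\perp$, because $\cls\cA p\cA=\cA$. For $x\in F^{\perp\perp}$ it follows that $x\cA p\subset Fp$. So $a(x)\cA p=\zero$, and $a(x)=0$.

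Hence $\cA$ has the Egorov property. It also has a faithful state, namely $(b_{ij})\mapsto\sum_i2^{-i}\vp(b_{ii})$ for a faithful state $\vp$ of $\cB$. Take the representation from Proposition \ref{nec}. If $\cD$ is separating, then $\cls\cD\cA$ is a thick closed right ideal, so $\cls\cD H=H$.

Assume (B). We follow the idea of \cite[Section 3]{KaSk23}. Put $E:=\cB^\N$ and $F:=\ker\Phi$. Then $\cD:=\sK(F)$ is a hereditary subalgebra of $\sK(E)=\cA$. If $k\cD=\zero$, then $kF=\zero$, so $k^*E\subset F^\perp=\zero$. Hence, $\cD$ is separating. Choose $x\in E$ such that the map $a:=x\Phi(\bullet)$ on $E$ is nonzero. We have $a\cD=\zero$ and $a\cA\subset\cA$. Paschke's inequality $\AB{ay,ay}\le\norm{a}^2\AB{y,y}$ for bounded right linear maps \cite[Theorem 2.8]{Pas73} gives $(ak)^*(ak)\le\norm{a}^2k^*k$ for $k\in\cA$.

Suppose $\pi$ is a representation of $\cA$ on $H$ in which $\cD$ acts nondegenerately, and let $(u_\lambda)$ be an approximate unit for $\cD$. For $k\in\cA$ and $\xi\in H$ we get
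\[
\norm{\pi(ak)\xi}~=~\norm{\pi(a(k-u_\lambda k))\xi}~\le~\norm{a}\,\norm{(\U-\pi(u_\lambda))\pi(k)\xi}~\longrightarrow~0.
\]
So $\pi$ vanishes on $a\cA\ne\zero$, and is not faithful.
\end{proof}

\begin{thebibliography}{Man24b}

\bibitem[FH13]{FaHa13}
I.~Farah and B.~Hart, \emph{Countable saturation of corona algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{35} (2013), 35--56, arXiv:1112.3898.

\bibitem[FI26]{FrIv26}
M.~Frank and C.~Ivanescu, \emph{On bounded module functionals and operators on Hilbert $C^*$-modules without biorthogonally complemented kernels}, Preprint, 2026, arXiv:2603.24042.

\bibitem[Fra24]{Fra24}
M.~Frank, \emph{Regularity results for classes of Hilbert $C^*$-modules with respect to special bounded modular functionals}, Ann. Funct. Anal. \textbf{15} (2024), arXiv:2207.13164.

\bibitem[Kad56]{Kad56}
R.V.~Kadison, \emph{Operator algebras with a faithful weakly-closed representation}, Ann. of Math. \textbf{64} (1956), 175--181.

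\bibitem[Kel59]{Kel59}
J.L.~Kelley, \emph{Measures on Boolean algebras}, Pacific J. Math. \textbf{9} (1959), 1165--1177.

\bibitem[KS23]{KaSk23}
J.~Kaad and M.~Skeide, \emph{Kernels of Hilbert module maps: A counterexample}, J. Operator Theory \textbf{89} (2023), 343--348, arXiv:2101.03030.

\bibitem[Man24a]{Man24a}
V.~Manuilov, \emph{On extendability of functionals on Hilbert $C^*$-modules}, Math. Nachr. \textbf{297} (2024), arXiv:2205.07089.

\bibitem[Man24b]{Man24b}
V.~Manuilov, \emph{On large submodules in Hilbert $C^*$-modules}, 2024, arXiv:2402.07288.

\bibitem[Pas73]{Pas73}
W.L.~Paschke, \emph{Inner product modules over $B^*$-algebras}, Trans. Amer. Math. Soc. \textbf{182} (1973), 443--468.

\bibitem[Ped79]{Ped79}
G.K.~Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem[Sai67]{Sai67}
K.~Sait\^o, \emph{Non-commutative extension of Lusin's theorem}, T\^ohoku Math. J. \textbf{19} (1967), 332--340.

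\bibitem[SW15]{SaWr15}
K.~Sait\^o and J.D.M.~Wright, \emph{Monotone complete $C^*$-algebras and generic dynamics}, Springer, 2015.

\end{thebibliography}

\end{document}
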